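\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\ensuremath{\mathbb{Z}}}

\begin{document}

\title{New bounds for additive complements of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cilleruelo conjectured in 1993 that if every large integer is the sum of an $r$-th power and an element of a set $W$, then the average number of such representations is at least $r$. We disprove this for every $r\ge 3$ by explicit examples. For the squares, where the conjecture remains open, we improve the exponent in the best known lower bound for the number of surplus representations, and we construct a thinner complement than those previously known.
\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $r\ge 2$, and call a set $W$ of nonnegative integers a \emph{complement} of the $r$-th powers if every sufficiently large integer has the form $w+m^r$ with $w\in W$ and $m\ge 1$. How thin can a complement be? For the squares the question was raised by Erd\H os \cite{erdos}, and the first nontrivial estimate is due to Moser \cite{moser}. If $W(x)$ counts the elements of $W$ up to $x$, the best known lower bound is
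\begin{equation}\label{gamma}
\liminf_{x\to\infty}\frac{W(x)}{x^{1-1/r}}\ge
\frac{1}{\Gamma(2-\frac1r)\,\Gamma(1+\frac1r)},
\end{equation}
proved by Cilleruelo \cite{cil}. For $r=2$ the constant is $4/\pi$, which was also obtained by Habsieger \cite{hab} and by Balasubramanian and Ramana \cite{br}.

\medskip

In the other direction, the interval $[0,rN^{1-1/r}]$ suffices to represent all positive integers up to $N$, with about $rN$ representations in total. Let $F(N)$ be the number of pairs $(w,m)$ with $w+m^r\le N$. Cilleruelo conjectured\footnote{For $r=2$ this is the form quoted in \cite{dswx}. In \cite{dkssz} the conjecture for general $r$ is printed with $F(N)-N$ on the left, which is a stronger statement. For $r\ge3$ our examples refute both forms.} that every complement satisfies
\begin{equation}\label{conj}
F(N)\ge rN+o(N).
\end{equation}
Work towards \eqref{conj} has concentrated on the surplus $F(N)-N$. For the squares, Chen and Fang \cite{cf} showed that it is $\gg N^{1/4}\log N$, and Ding, Sun, Wang and Xia \cite{dswx} that it is $\gg N^{1/2}$. Recently Ding, Krause, S\'andor, Sun and Zhang \cite{dkssz} reached $N^{3/4-o(1)}$, and proved the bound $\gg N^{1-1/r}$ for every $r$.

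Erd\H os also asked, for $r=2$, for the value of
$$L_r=\inf_W\ \limsup_{x\to\infty}\frac{W(x)}{x^{1-1/r}},$$
where $W$ runs over all complements. The best upper bound that we know of is van Doorn's $L_2\le 2\bigl(\frac{1+\sqrt5}{2}\bigr)^{5/2}\approx 6.66$ (see \cite{bloom, dkssz}).

\medskip

We make progress from both sides. In Section \ref{lower} we raise the exponent $3/4$ to $11/14$, by finding a Kakeya-type configuration among the repeated representations and applying an argument of Katz and Tao \cite{kt1,kt2}. Our main result is in Section \ref{examples}: \emph{conjecture \eqref{conj} is false for every $r\ge3$}. In fact $L_r$ is bounded by an absolute constant, and it tends to $1$ as $r\to\infty$ through odd values. We do not settle \eqref{conj} for $r=2$, but the construction for even $r$ improves van Doorn's bound.

\medskip

To summarize, the constructions give
$$L_2<4.60,\qquad L_3<2.79,\qquad L_r<3.37\quad (r\ge4),$$
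$$L_r=1+O\Bigl(\frac{\log r}{r}\Bigr)\quad (r\text{ odd}),$$
while every complement of the squares satisfies, for all large $N$,
$$F(N)-N\gg N^{11/14},\qquad W(N)-\frac4\pi\sqrt N\gg N^{2/7}.$$

\section{Notation}\label{notation}

We write $\theta=1-1/r$. For a set $W$ of nonnegative integers we put $W(x)=|W\cap[0,x]|$ and
$$d(W)=\limsup_{x\to\infty}W(x)/x^{\theta}.$$
It does not matter whether $0$ is allowed in a complement, since $W$ may be replaced by $W+1$.

\medskip

Let $f(n)$ be the number of representations $n=w+m^r$ with $w\in W$ and $m\ge1$, so that $F(N)=\sum_{n\le N}f(n)$. If $W$ is a complement, then $f(n)\ge1$ with finitely many exceptions, and
\begin{equation}\label{trivial}
N-O(1)\le F(N)\le N^{1/r}\,W(N).
\end{equation}
In particular $L_r\ge1$. In estimates where $N$ or $x$ tends to infinity, error terms may depend on $r$ and $W$. The letters $c_1,c_2$ denote positive absolute constants.

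\section{A lower bound for the squares}\label{lower}

In this section $r=2$. The arguments of \cite{cf, dswx} rest on the observation that two elements $b$ and $b+4uv$ of $W$ produce a repeated representation,
$$b+(v+u)^2=(b+4uv)+(v-u)^2.$$
In \cite{dswx} such pairs are found by the pigeonhole principle modulo $4u$, for a single $u$ of order $\sqrt N$. If we use all $u$ up to that size, we find $\gg N$ coincidences. The difficulty is that many of them could take place at the same integer.

\medskip

To limit this, we arrange that each difference has four factorizations. For fixed $b$, the resulting coincidences take place at four linear projections of a planar set of points $(u,v)$, and these projections cannot all be small. The precise statement is a sums-differences inequality. Its exponent and its method of proof are due to Katz and Tao \cite{kt1,kt2}. We need slopes which are perfect squares, so we give the proof. What makes $1,7^2,9^2,11^2$ suitable is the identity
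$$\frac1{7^2-1}=\frac1{9^2-1}+\frac1{11^2-1}.$$

\begin{lemma}\label{kakeya}
Let $G\subset\Z^2$ be a finite set whose points have distinct first coordinates. Suppose that each of the four maps
$$P_\lambda(u,v)=v+\lambda^2u,\qquad \lambda\in\{1,7,9,11\},$$
takes at most $K$ values on $G$. Then $|G|\le K^{7/4}$.
\end{lemma}

\begin{proof}
We may assume that $G$ is not empty. Let $E$ be the set of pairs $e=(z,z')\in G^2$ with $P_1(z)=P_1(z')$. By the Cauchy--Schwarz inequality, $|G|^2\le K|E|$.

For $e\in E$ let $t$ be the common value of $P_1$, and let $u,u'$ be the first coordinates of $z,z'$. Then
$$P_7(z)=t+48u,\qquad P_9(z)=t+80u,\qquad P_{11}(z)=t+120u,$$
and similarly for $z'$. Define $\nu(e)=t+48u+48u'$ and
$$\psi_1(e)=\bigl(P_9(z),P_{11}(z')\bigr),\qquad
\psi_2(e)=\bigl(P_{11}(z),P_9(z')\bigr).$$
These maps have three properties.

(a) Each of $\psi_1(e)$ and $\psi_2(e)$ determines $\nu(e)$, because
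$$5\nu(e)=3P_9(z)+2P_{11}(z')=2P_{11}(z)+3P_9(z').$$

(b) Together, $\psi_1(e)$ and $\psi_2(e)$ determine $e$, because $P_9$ and $P_{11}$ determine a point of the plane.

(c) Each fibre of $\nu$ has at most $K$ elements. Indeed, $\nu(e)$ and $P_7(z)$ determine $u'$. By hypothesis $u'$ determines $z'$, and hence $t$. Finally $t$ and $P_7(z)$ determine $z$.

\medskip

Let $n_i(e)$ be the size of the fibre of $\psi_i$ containing $e$. The sum $\sum_e n_1(e)n_2(e)$ counts the triples $(e_1,e,e_2)\in E^3$ with $\psi_1(e_1)=\psi_1(e)$ and $\psi_2(e_2)=\psi_2(e)$. By (b) such a triple is determined by $(e_1,e_2)$, and by (a) we have $\nu(e_1)=\nu(e_2)$. So (c) shows that the sum is at most $K|E|$. Also $\sum_e 1/n_i(e)$ is the number of values of $\psi_i$, which is at most $K^2$. H\"older's inequality gives
$$|E|^3\le\Bigl(\sum_e n_1(e)n_2(e)\Bigr)
\Bigl(\sum_e\frac1{n_1(e)}\Bigr)\Bigl(\sum_e\frac1{n_2(e)}\Bigr)\le K^5|E|.$$
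Thus $|G|^2\le K|E|\le K^{7/2}$.
\end{proof}

\begin{theorem}\label{surplus}
If $W$ is a complement of the squares, then
$$F(N)-N\ge c_1N^{11/14}$$
for all sufficiently large $N$.
\end{theorem}

\begin{proof}
Put
$$\ell=7\cdot9\cdot11,\qquad D=4\ell^2,\qquad
Q=\Bigl\lfloor\frac{\sqrt N}{18\ell}\Bigr\rfloor,\qquad
U=\Bigl\lfloor\frac{Q}{4D}\Bigr\rfloor.$$
By \eqref{trivial}, for large $N$ we can choose $B\subset W\cap[0,4Q^2]$ with $|B|=Q$.

\medskip

Let $1\le u\le U$, and split $B$ into residue classes modulo $Du$. At most $Du\le Q/4$ elements are the largest in their class. For any other $b\in B$, write the next element of its class as $b+Duv$, where $v=v(b,u)\ge1$. Within one class the gaps $Duv$ add up to at most $4Q^2$. As there are at most $Du$ classes, we get $\sum_b v(b,u)\le 4Q^2$, so $v(b,u)>16Q$ for at most $Q/4$ elements $b$. Therefore the sets
$$G_b=\{(u,v(b,u)):\ 1\le u\le U,\ v(b,u)\text{ is defined and at most }16Q\}$$
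satisfy
\begin{equation}\label{many}
|G_b|\le U,\qquad \sum_{b\in B}|G_b|\ge \tfrac12QU.
\end{equation}

For $b\in B$ let $M_b$ be the set of integers $m\ge1$ such that
$$b+m^2=b'+m'^2\le N$$
for some $b'\in B$ with $b'>b$ and some integer $m'\ge0$. Given $(u,v)\in G_b$ and $\lambda\in\{1,7,9,11\}$, the integers
$$m=\frac{\ell}{\lambda}(v+\lambda^2u),\qquad
m'=\frac{\ell}{\lambda}\,|v-\lambda^2u|$$
satisfy $m^2-m'^2=Duv$. Moreover $m\le \ell(v+11u)\le17\ell Q$, so that $b+m^2\le(18\ell Q)^2\le N$. Taking $b'=b+Duv$, we see that $m\in M_b$. It follows that each $P_\lambda$ takes at most $|M_b|$ values on $G_b$. Lemma \ref{kakeya} and \eqref{many} now give
\begin{equation}\label{below}
\sum_{b\in B}|M_b|\ge\sum_{b\in B}|G_b|^{4/7}
\ge U^{-3/7}\sum_{b\in B}|G_b|\ge\tfrac12QU^{4/7}.
\end{equation}

Next fix $n\le N$. There are at most $f(n)+1_B(n)$ elements $b\in B$ for which $n-b$ is a square or zero, and the largest of them does not satisfy $\sqrt{n-b}\in M_b$. Hence at most $\max(f(n)-1,0)+1_B(n)$ pairs $(b,m)$ with $m\in M_b$ have $b+m^2=n$. Summing over $n$, and recalling that $f(n)=0$ only finitely often, we obtain
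\begin{equation}\label{above}
\sum_{b\in B}|M_b|\le F(N)-N+Q+O(1).
\end{equation}
Since $Q$ and $U$ both have order $\sqrt N$, the theorem follows from \eqref{below} and \eqref{above}.
\end{proof}

The weighted counting that underlies \eqref{gamma} can be done with an error $O(N^{1/4})$ when $r=2$. Because $11/14>3/4$, the surplus is large enough to be seen above this error.

\begin{corollary}\label{second}
If $W=\{w_1<w_2<\dots\}$ is a complement of the squares, then for all sufficiently large $N$ and $n$,
$$W(N)\ge\frac4\pi\sqrt N+c_2N^{2/7}
\qquad\text{and}\qquad
\frac{\pi^2}{16}n^2-w_n\gg n^{11/7}.$$
\end{corollary}

\begin{proof}
The function $\omega(x)=(N+\sqrt N-x)^{-1/2}$ is increasing on $[0,N]$, with values between $(2N)^{-1/2}$ and $N^{-1/4}$. Hence
$$\sum_{n=1}^N\omega(n)\ge\int_0^N\omega(x)\,dx\ge2\sqrt N-2N^{1/4}.$$
As $f(n)-1\ge0$ with finitely many exceptions, Theorem \ref{surplus} gives
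$$\sum_{n=1}^N\omega(n)f(n)\ge2\sqrt N+\frac{c_1}{\sqrt2}N^{2/7}-O(N^{1/4}).$$
The contribution of a single $w\in W\cap[0,N]$ to the left side is
$$\sum_{1\le m\le\sqrt{N-w}}\omega(w+m^2)\le
\int_0^{\sqrt{N-w}}\omega(w+y^2)\,dy+N^{-1/4}\le\frac\pi2+N^{-1/4}.$$
Dividing, and using $2/7>1/4$, we get the first inequality.

The second is clear if $w_n\le n^2/2$. Otherwise we take $N=w_n$ in the first and square it, which gives
$$\frac{\pi^2}{16}n^2-w_n\ge\frac{\pi c_2}{2}\,w_n^{11/14}\gg n^{11/7}.\qedhere$$
\end{proof}

\medskip

{\bf Remark.} Ruzsa \cite{ruzsa2} asked whether a complement of the squares can have $F(N)\sim N$, and Green asked the equivalent question whether $w_n\sim\pi^2n^2/16$ is possible (see \cite{cf,dkssz}). Our results restrict the error terms, but do not answer these questions. A version of Lemma \ref{kakeya} with exponent $\beta\ge1$, for any fixed finite set of positive integers $\lambda$, would give the exponent $\frac12+\frac1{2\beta}$ in Theorem \ref{surplus}. The trivial value $\beta=2$ already gives $3/4$. Exponents below $7/4$ are known for other sets of slopes \cite{kt2}, but we have not been able to realize them with squares.

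\section{Counterexamples}\label{examples}

The interval $[0,rN^{1-1/r}]$ is wasteful because the $r$-th powers are unevenly spaced: it must bridge the largest gap, which is about $r$ times the average one. Modulo a suitable integer, however, the powers are spread evenly. We therefore build our complements out of long arithmetic progressions.

Congruences were used in this way by Ruzsa \cite{ruzsa1} for the powers of $2$. His complement consists of numbers $5^uv$ and $5^uv+1$, and relies on $2$ being a primitive root modulo $5^u$. Our set for even $r$ has a similar shape. We begin with odd $r$, where prime moduli can be used.

\begin{theorem}\label{odd}
The cubes have a complement with $d(W)\le 301/108<2.79$. For odd $r\ge5$, the $r$-th powers have a complement with
\begin{equation}\label{oddconst}
d(W)\le r^{1/r}\left(\frac1r+\frac{2+1/r}{3^{1-1/r}-1}\right)<2.44.
\end{equation}
\end{theorem}

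\begin{proof}
Call an odd prime $p$ \emph{admissible} if $p\equiv2\pmod r$. Then $\gcd(r,p-1)=1$, so $m\mapsto m^r$ permutes the residues modulo $p$, and also those modulo $2p$. Since $r$ is odd, the prime number theorem for arithmetic progressions shows that the largest admissible prime up to $y$ is $(1+o(1))y$.

\medskip

In both cases we fix an integer $\rho>1$ and take $W=\bigcup_{j\ge j_0}W_j$, with $j_0$ large. Here $W_j\subset[\rho^j/2,\rho^{j+1}]$ will be a block that represents all integers in $[\rho^j,\rho^{j+1}]$. The blocks will satisfy
\begin{equation}\label{profile}
W_j(x)=\rho^{j\theta}\bigl(\varphi(x/\rho^j)+o(1)\bigr)\qquad(j\to\infty)
\end{equation}
uniformly in $x$, for a bounded function $\varphi\ge0$ vanishing on $[0,1/2]$. Only blocks with $\rho^j\le2x$ meet $[0,x]$, so summing \eqref{profile} gives
$$W(x)\le\Phi(x)+o(x^\theta),\qquad\text{where}\quad
\Phi(x)=\sum_{j\in\Z}\rho^{j\theta}\varphi(x/\rho^j).$$
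As $\Phi(\rho x)=\rho^\theta\Phi(x)$, it follows that
\begin{equation}\label{period}
d(W)\le\sup_{1\le x\le\rho}\Phi(x)/x^\theta.
\end{equation}

\medskip

Let $r\ge5$. Take $\rho=3$, let $p$ be the largest admissible prime with $p^r\le3^j/r$, and let $W_j$ consist of the multiples of $p$ in $[\theta\,3^j,3^{j+1}]$. If $3^j\le n\le3^{j+1}$, choose $1\le m\le p$ with $m^r\equiv n\pmod p$. Then $n-m^r\in W_j$, as required.

Formula \eqref{profile} holds with $\varphi(x)$ equal to $r^{1/r}$ times the length of $[0,x]\cap[\theta,3]$. Thus
$$\Phi(1)=r^{1/r}\Bigl(1-\theta+(3-\theta)\sum_{j\le-1}3^{j\theta}\Bigr),$$
which is the constant in \eqref{oddconst}. On $[1,3]$ the function $\Phi$ is piecewise linear, and its only change of slope is an increase at $3\theta$. So $\Phi(x)-\Phi(1)x^\theta$ is convex on $[1,3]$. It vanishes at both ends, and \eqref{period} gives $d(W)\le\Phi(1)$. Both factors in \eqref{oddconst} decrease with $r$, and at $r=5$ their product is $2.431\dots$

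\medskip

For $r=3$ we also use the modulus $2p$. Take $\rho=8$, let $p$ be the largest admissible prime up to $\frac23\cdot2^j$, and put $y=8^j-p^3$. Let $W_j$ consist of the integers $y+k\le8^{j+1}$ with $k\ge0$ such that
$$2p\mid k,\qquad\text{or}\qquad p\mid k\ \text{ and }\ k\le7p^3.$$
If $8^j\le n\le8^{j+1}$, then $n-y\ge p^3$. Choose $1\le m\le2p$ with $m^3\equiv n-y\pmod{2p}$. If $m^3\le n-y$, then $n-m^3\in W_j$. Otherwise $p<m\le2p$, and $k=n-y-(m-p)^3$ is a multiple of $p$ with
$$0\le k<m^3-(m-p)^3\le7p^3.$$
Hence $n-(m-p)^3\in W_j$.

Now \eqref{profile} holds with the continuous function $\varphi$ that vanishes up to $\frac{19}{27}$, has slope $\frac32$ on $[\frac{19}{27},\frac{25}9]$ and slope $\frac34$ on $[\frac{25}9,8]$, and is constant afterwards. We have $\varphi(1)=\frac49$, $\varphi(\frac{25}9)=\frac{28}9$ and $\varphi(8)=\frac{253}{36}$. Since $\sum_{j\le-1}4^j=\frac13$, this yields
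$$\Phi(1)=\frac{301}{108},\qquad
\Phi\Bigl(\frac{25}9\Bigr)=\frac{589}{108}<1.96\,\Phi(1)
<\Bigl(\frac{25}9\Bigr)^{2/3}\Phi(1).$$
The slope of $\Phi$ changes twice inside $[1,8]$: it drops at $\frac{25}{9}$ and rises at $\frac{152}{27}$. So $\Phi(x)-\Phi(1)x^{2/3}$ is convex on $[1,\frac{25}9]$ and on $[\frac{25}9,8]$. It is at most $0$ at the three endpoints, and \eqref{period} again gives $d(W)\le\Phi(1)$.
\end{proof}

For even $r$ the powers miss at least half of the nonzero residues modulo every odd prime. We work instead modulo powers of $3$, where the $r$-th powers of units fill out one fixed residue class.

\begin{theorem}\label{even}
The squares have a complement with $d(W)\le13\sqrt2/4<4.60$. For even $r\ge4$, the $r$-th powers have a complement with $d(W)\le219/65<3.37$.
\end{theorem}

\begin{proof}
Let $3^a$ be the largest power of $3$ dividing $r$, and put
$$h=3^{a+1},\qquad \Lambda=\frac{3^r-1}{2^r},\qquad T=3^{r-1}-1.$$
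The letters $q,q',q_1,q_2$ will denote members of $\{3,9,27,\dots\}$. For $A>0$ let
$$V_A=\bigcup_q\,\{w:\ 0\le w\le Aq^r,\ 3^aq\mid w\}.$$
Let $V$ consist of the odd elements of $V_1$ and the even elements of $V_\Lambda$. Note that $V_1\subset V$, as $\Lambda>1$. Our complement is
$$W=V+\{0,1,\dots,h-1\}.$$

\medskip

To see that every positive integer is represented, it is enough to write each positive $n\equiv1\pmod h$ as $w+m^r$ with $w\in V$ and $m\ge1$. The group of units modulo $3^aq$ is cyclic, and the greatest common divisor of its order and $r$ is $2\cdot3^a$. So the image of $m\mapsto m^r$ is the subgroup of index $2\cdot3^a$, which consists of the classes congruent to $1$ modulo $h$. The kernel is the subgroup of order $2\cdot3^a$, which consists of the classes congruent to $\pm1$ modulo $q$. Hence there is an integer $m_q$ with $0<m_q<q/2$ such that
$$m^r\equiv n\pmod{3^aq}\quad\Longleftrightarrow\quad m\equiv\pm m_q\pmod q.$$

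If $m_q^r\le n$ for all $q$, then $n=m_q^r$ for large $q$, and we take $w=0$. Otherwise, since $m_3=1$, there is a $q$ with $m_q^r\le n<m_{3q}^r$. We have $m_{3q}\equiv\pm m_q\pmod q$ and $m_{3q}<3q/2<2q-m_q$. Thus $m_{3q}\le q+m_q$, and
$$m_q^r\le n<(q+m_q)^r.$$
If $n<(q-m_q)^r$, then $w=n-m_q^r$ is a multiple of $3^aq$ in $[0,q^r]$, so it lies in $V_1$. If $n\ge(q-m_q)^r$, let $m$ be whichever of $m_q$ and $q-m_q$ has the same parity as $n$. Then $w=n-m^r$ is an even multiple of $3^aq$, and
$$0\le w<(q+m_q)^r-m_q^r<(3q/2)^r-(q/2)^r=\Lambda q^r.$$
In both cases $w\in V$.

\medskip

We turn to the counting function. Fix $q$. If an element of $V_A$ is not divisible by $3^aq$, then the largest power of $3$ dividing it is $3^aq'$ for some $q'<q$, and the element is at most $A(q')^r$. So the number of elements of $V_A\cap[0,x]$ of a given parity is at most
$$\frac{x}{2\cdot3^aq}+\sum_{q'<q}\frac12\cdot\frac23\cdot\frac{A(q')^r}{3^aq'}+O(\log q)
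\le\frac1h\Bigl(\frac{3x}{2q}+\frac{Aq^{r-1}}{T}\Bigr)+O(\log q).$$
Since $W(x)\le hV(x)$, for any $q_1$ and $q_2$ we get
\begin{equation}\label{count}
W(x)\le\frac{3x}{2q_1}+\frac{3x}{2q_2}
+\frac{q_1^{r-1}+\Lambda q_2^{r-1}}{T}+O(\log q_1q_2).
\end{equation}

Put $\sigma=\Lambda^{1/r}$, so that $1<\sigma<3/2$. Given a large $x$, choose $q$ such that $s=x^{1/r}/q$ lies in $[\sigma/3,\sigma]$. We apply \eqref{count} with $q_2=q$, taking $q_1=q$ if $s\le1$ and $q_1=3q$ if $s>1$. This gives $W(x)/x^\theta\le g(s)+o(1)$, where
$$g(s)=\begin{cases}
3s+\dfrac{1+\Lambda}{T}\,s^{1-r}&\text{if }\sigma/3\le s\le1,\\[3mm]
2s+\dfrac{3^{r-1}+\Lambda}{T}\,s^{1-r}&\text{if }1\le s\le\sigma.
\end{cases}$$
The two pieces are convex and agree at $s=1$. Therefore $d(W)$ is at most the larger of
$$g(1)=3+\frac{1+\Lambda}{T}\qquad\text{and}\qquad
g(\sigma/3)=g(\sigma)=\sigma\Bigl(2+\frac1T+\frac{T+1}{\Lambda T}\Bigr).$$
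For $r=2$ we have $\Lambda=T=2$, and these values are $9/2$ and $13\sqrt2/4=4.596\dots$ For $r\ge4$ we have $T\ge26$ and $5\le\Lambda\le(3T+2)/16$, whence
$$g(1)\le3+\frac3{13},\qquad
g(\sigma)\le\frac32\Bigl(2+\frac1{26}+\frac{27}{130}\Bigr)=\frac{219}{65}.\qedhere$$
\end{proof}

The two theorems together dispose of \eqref{conj} for all exponents other than $2$.

\begin{corollary}\label{false}
For every $r\ge3$ the $r$-th powers have a complement with
$$\limsup_{N\to\infty}\frac{F(N)}{N}\le d(W)<\min(r,\,3.37).$$
In particular \eqref{conj} is false. Moreover $1\le L_r\le1+(\log r+O(1))/r$ for odd $r$, with an absolute implied constant.
\end{corollary}

\begin{proof}
The first inequality and the bound $L_r\ge1$ follow from \eqref{trivial}, and the second inequality from Theorems \ref{odd} and \ref{even}. In \eqref{oddconst} the first factor is $1+(\log r+O(1))/r$ and the second is $1+O(1/r)$.
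\end{proof}

\medskip

{\bf Remark.} After adding finitely many elements, each of our sets represents all positive integers. So for $r\ge3$ and every large $N$, the interval $[0,rN^{1-1/r}]$ is also beaten by a constant factor in the finite problem of representing $1,\dots,N$.

For even $r$ the set of Theorem \ref{even} is thinner at some scales than at others. Taking $q_1=q_2=q$ and $x=r(q/2)^r$ in \eqref{count} gives
$$\liminf_{x\to\infty}\frac{W(x)}{x^\theta}\le\frac32+O\Bigl(\frac{\log r}{r}\Bigr).$$
We do not know whether some other complement achieves $1$ in place of $3/2$, as happens for odd $r$.

\end{document}
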